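\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, times}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\K}{{\mathbf K}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{{\bf Deforming torus actions \\ and $\aone$-homotopy groups of scrolls}}
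\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Asok: in each dimension $\geq 3$, two $\aone$-connected smooth projective varieties can have isomorphic $\aone$-homotopy sheaves in all degrees without being $\aone$-weakly equivalent. Up to affine space bundles, our two varieties are quotients of a single variety by two actions of a torus. An explicit homotopy between the actions, built from elementary $2 \times 2$ matrices, identifies the $\aone$-fundamental groups without computing them. The argument works over every field and does not use Morel's structure theorems for $\aone$-homotopy sheaves.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
This note concerns the extent to which $\aone$-homotopy sheaves determine the $\aone$-homotopy type of a smooth proper variety. For rational surfaces over an algebraically closed field, Asok and Morel showed that the $\aone$-fundamental group already suffices \cite{AM}. Asok then proved that, from dimension $3$ on, all the $\aone$-homotopy sheaves together do not \cite[Theorem 1]{Asok}. We reprove his theorem in the following explicit form.

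\begin{thmintro}[See Theorem \ref{thm:scrolls} and the end of Section \ref{s:scrolls}]
\label{thmintro:main}
Let $k$ be a field and let $d \geq 3$. The smooth projective $d$-folds
\[
X = \pone \times \PP^{d-1} \quad \text{and} \quad X' = \PP_{\pone}(\O^{\oplus (d-1)} \oplus \O(2))
\]
are $\aone$-connected, and have $k$-points $x$, $x'$ such that $\bpi_i^{\aone}(X,x) \cong \bpi_i^{\aone}(X',x')$ as sheaves of groups for every $i > 0$. They are not $\aone$-weakly equivalent.
\end{thmintro}

The use of scrolls, and of the Chow ring to tell them apart, comes from \cite{Asok}. The difficulty lies in the $\aone$-fundamental group, which in dimension $3$ is a non-abelian extension. Asok determines this extension from the $\aone$-fiber sequence of a projective bundle. That route relies on theorems of Morel and Wendt about $GL_n$- and $PGL_n$-torsors \cite{MField,WendtTorsors}, on Morel's strong $\aone$-invariance and connectivity theorems, and on an analysis of connecting homomorphisms and splittings.

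We use none of these results. If a split torus $T$ acts freely on $U$, a loop in $U/T$ is a path in $U$ from the base-point $u$ to a translate $tu$. The set of such paths depends only on the orbit map $t \mapsto tu$. The rest of the action enters only when two paths are composed, and then only up to homotopy relative to the orbit. It is therefore enough to write down a homotopy between two actions. We do so on the product of $\A^2 \setminus 0$ with the quadric $v \cdot w + \det M = 1$, where $v,w \in \A^{d-2}$ and $M$ is a $2 \times 2$ matrix. The homotopy multiplies $M$ by elementary matrices, so it is stationary where $M = 0$. This locus is non-empty exactly when $d \geq 3$, and we put the base-point there.

Most of the ingredients are old. Morel treated torus torsors as covering spaces \cite[\S 7.1]{MField}, and Asok--Doran \cite{AD} and Wendt \cite{WendtToric} applied this to toric varieties. In \cite[Remark 5.6]{Asok} the same idea gives examples of dimension $\geq 4$, where the cover can be chosen $\aone$-simply connected. The group of paths from a point to its translates is due to Rhodes \cite{Rhodes}. The quadric is the usual affine model of $\A^d \setminus 0$, and the matrix factorization is Whitehead's lemma. The homotopy itself is a geometric form of the relation $\langle s^2 \rangle = 1$ in Morel's degree theory. What we add is the comparison principle of Proposition \ref{prop:comparison} and its application to scrolls.

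\subsubsection*{Overview of sections}
Section \ref{s:quotients} proves the comparison principle, and Section \ref{s:scrolls} deduces Theorem \ref{thmintro:main}. Section \ref{s:complements}, which is not needed for that theorem, recovers the finer statement of \cite{Asok} about $\PP^2$-bundles over $\pone$ and records two corrections. We do not treat the Euler classes and non-split bundles studied in \cite{Asok}.

\section{Loops in torus quotients}
\label{s:quotients}
After listing the foundational facts we need, we describe the $\aone$-fundamental group of a torus quotient by paths and use the description to compare two quotients.

\subsubsection*{Conventions and standard facts}
Fix a field $k$. A {\em space} is a simplicial presheaf on the category of smooth $k$-schemes, and sheaves are taken in the Nisnevich topology. We use three formal properties of the theory of \cite{MV}. The $\aone$-weak equivalences are stable under finite products and homotopy colimits. They include Zariski locally trivial bundles with affine space fibers. For a smooth scheme $X$, the map $X \to \bpi_0^{\aone}(X)$ is an epimorphism. We also use the following facts.
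\begin{itemize}
\item[(a)] There is a natural $\aone$-weak equivalence $\mathcal{Y} \to L\mathcal{Y}$, with $L\mathcal{Y}$ fibrant and $\aone$-local, such that $L$ preserves finite products (\cite[\S 2]{MV}; see \cite[Proposition 2.2.1]{AWW}). In particular, for every smooth $W$ the map $L\mathcal{Y}(W) \to L\mathcal{Y}(\aone \times W)$ is a weak equivalence of Kan complexes.
\item[(b)] For a split torus $T$, the space $BT$ is $\aone$-local. This expresses the $\aone$-invariance of $\O^{\times}$ and $\Pic$ on smooth schemes \cite[\S 4 Propositions 1.16 and 3.8]{MV}.
\item[(c)] Smooth varieties that are $\aone$-weakly equivalent have isomorphic graded Chow rings (\cite[\S 2]{Voevodsky} and \cite[Corollary 19.2]{MVW}). We need this only for algebraically closed $k$, since $\aone$-weak equivalences persist under field extension.
\end{itemize}
By (a), a morphism $f: V \times U \to U$ of smooth schemes extends, naturally in $V$, to
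\[
V \times LU \longrightarrow LV \times LU \cong L(V \times U) \longrightarrow LU.
\]
We denote the extension by the same letter. If $f$ is a group action, so is its extension. By a {\em path} in a Kan complex we mean a homotopy class of paths with fixed endpoints, and $\gamma * \gamma'$ is $\gamma$ followed by $\gamma'$.

\subsubsection*{The fundamental group of a quotient}
\begin{lem}
\label{lem:paths}
Let $T$ be a split torus and $U \to X$ a $T$-torsor over a smooth scheme. Fix $u \in U(k)$, and point $X$ by its image. Then $\bpi_i^{\aone}(X) \cong \bpi_i^{\aone}(U,u)$ for $i \geq 2$, and $\bpi_1^{\aone}(X)$ is the sheaf associated with the presheaf
\[
W \longmapsto \{ (t,\gamma) \mid t \in T(W),\ \gamma \text{ a path from } u \text{ to } tu \text{ in } LU(W) \},
\]
with multiplication $(t,\gamma)(t',\gamma') = (tt', \gamma * t\gamma')$.
\end{lem}

\begin{proof}
Form the Borel construction $\mathcal{Z} = (ET \times LU)/T$ sectionwise. In the diagram
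\[
X \longleftarrow (ET \times U)/T \longrightarrow \mathcal{Z},
\]
the left arrow is a stalkwise weak equivalence, because the torsor is Zariski locally trivial. The right arrow is a homotopy colimit of the $\aone$-weak equivalences $T^n \times U \to T^n \times LU$. So $\mathcal{Z}$ is $\aone$-weakly equivalent to $X$.

The space $\mathcal{Z}$ is $\aone$-local, by the following standard argument ({\em cf.} \cite[\S 2.2]{AWW}). Map the simplicial fiber sequence $LU \to \mathcal{Z} \to BT$ to the fiber sequence obtained by applying $\mathbf{R}\underline{\mathrm{Hom}}(\aone,-)$. By (a) and (b), this map is a stalkwise weak equivalence on the fiber and on the base. The stalks of $BT$ are connected, so it is one on the total space too.

Hence $\bpi_i^{\aone}(X)$ is the sheaf associated with $W \mapsto \pi_i(\mathcal{Z}(W))$. Now $ET(W)$ is contractible, and $ET(W) \times LU(W) \to \mathcal{Z}(W)$ is an ordinary principal covering with discrete group $T(W)$. It induces isomorphisms on $\pi_i$ for $i \geq 2$, and lifting loops gives the stated description of $\pi_1$. Both identifications are natural in $W$.
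\end{proof}

\subsubsection*{Comparing two actions}
\begin{prop}
\label{prop:comparison}
Let $\rho_0,\rho_1$ be actions of a split torus $T$ on $U$, making $U$ a $T$-torsor over smooth schemes $X_0,X_1$ respectively. Point $X_0$ and $X_1$ by the images of $u \in U(k)$. Suppose there is a morphism $h: \aone \times T \times U \to U$, written $(\lambda,t,y) \mapsto h_{\lambda}(t)y$, such that
\begin{itemize}
\item[i)] $h_0 = \rho_0$ and $h_1 = \rho_1$, and
\item[ii)] $h_{\lambda}(t)\rho_0(t')u = \rho_0(tt')u$ identically in $(\lambda,t,t') \in \aone \times T \times T$.
\end{itemize}
Then $\bpi_i^{\aone}(X_0) \cong \bpi_i^{\aone}(X_1)$ for every $i > 0$.
\end{prop}

The intermediate maps $h_{\lambda}$ are not required to be actions.

\begin{proof}
For $i \geq 2$, both sheaves are $\bpi_i^{\aone}(U,u)$ by Lemma \ref{lem:paths}. Let $i = 1$. Taking $\lambda = 1$ and $t' = 1$ in (ii) gives $\rho_1(t)u = \rho_0(t)u$; call this point $tu$. The lemma thus attaches the same presheaf of sets to both actions. To see that the multiplications agree, we must show that $\rho_0(t)\gamma' = \rho_1(t)\gamma'$ whenever $t,t' \in T(W)$ and $\gamma'$ is a path from $u$ to $t'u$ in $LU(W)$.

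Let $\pr: \aone \times W \to W$ be the projection, and let $\lambda$ be the coordinate on $\aone$. By (ii), the path $\Gamma = h_{\lambda}(\pr^*t)(\pr^*\gamma')$ in $LU(\aone \times W)$ runs from $\pr^*(tu)$ to $\pr^*(tt'u)$. By (a), $\pr^*$ is an equivalence of fundamental groupoids, so $\Gamma = \pr^*\delta$ for a path $\delta$ in $LU(W)$. Restricting to $\lambda = 0$ and $\lambda = 1$ gives $\rho_0(t)\gamma' = \delta = \rho_1(t)\gamma'$.
\end{proof}

\section{Scrolls with the homotopy groups of a product}
\label{s:scrolls}
We now construct the homotopy required by Proposition \ref{prop:comparison} and prove Theorem \ref{thmintro:main}. From here on, $d \geq 3$ and $T = \gm \times \gm$.

\subsubsection*{Scrolls as quotients}
For $\ba = (a_1,\ldots,a_d) \in \Z^d$, put $|\ba| = \sum_i a_i$, and let $\FF_{\ba}$ be the bundle of lines in $\bigoplus_i \O(a_i)$ over $\pone$. This smooth projective $d$-fold is the quotient of $(\A^2 \setminus 0) \times (\A^d \setminus 0)$ by the $T$-action
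\begin{equation}
\label{eqn:action}
(s,t) \cdot (x,z) = (sx,\ ts^{a_1}z_1,\ldots,ts^{a_d}z_d).
\end{equation}
On the open set $x_jz_i \neq 0$, the equations $x_j = z_i = 1$ cut out a slice for the action. These slices give charts $\A^d \subset \FF_{\ba}$, which cover $\FF_{\ba}$ and all contain the point whose coordinates are all $1$. Every chart maps to the class of that point under the epimorphism $\FF_{\ba} \to \bpi_0^{\aone}(\FF_{\ba})$, so $\FF_{\ba}$ is $\aone$-connected.

The projective bundle formula gives
\begin{equation}
\label{eqn:chow}
CH^*(\FF_{\ba}) = \Z[\xi,\tau]/(\xi^2,\ \tau^d + |\ba|\,\xi\tau^{d-1}),
\end{equation}
where $\xi$ and $\tau$ have degree $1$. The group $CH^d(\FF_{\ba})$ is free on $\xi\tau^{d-1}$.

\subsubsection*{The homotopy}
Write $D(s) = \diag(s,s^{-1})$, and define $g_{\lambda}(s) \in SL_2(k[\lambda,s^{\pm 1}])$ by
\begin{equation}
\label{eqn:whitehead}
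g_{\lambda}(s) =
\begin{pmatrix} 1 & \lambda(s-1) \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ \lambda & 1 \end{pmatrix}
\begin{pmatrix} 1 & \lambda(s^{-1}-1) \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -\lambda s & 1 \end{pmatrix}.
\end{equation}
Then $g_0(s) = 1$ and $g_1(s) = D(s)$.

\begin{thm}
\label{thm:scrolls}
Let $\ba = (0,\ldots,0,b,c)$ with $b + c$ even. Then $\bpi_i^{\aone}(\FF_{\ba}) \cong \bpi_i^{\aone}(\pone \times \PP^{d-1})$ for every $i > 0$, where both varieties are pointed by $x = (1,0)$, $z = (1,0,\ldots,0)$.
\end{thm}

\begin{proof}
Write $b = q + p$ and $c = q - p$ with $p,q \in \Z$. Set
\[
Q = \{ (v,w,M) \in \A^{d-2} \times \A^{d-2} \times \mathrm{Mat}_{2 \times 2} \mid v \cdot w + \det M = 1 \}
\]
and $U = (\A^2 \setminus 0) \times Q$. Define $h: \aone \times T \times U \to U$ by
\[
h_{\lambda}(s,t)(x,v,w,M) = \big(sx,\ tv,\ t^{-1}w,\ g_{\lambda}(s)^p \, M \, g_{\lambda}(s)^q \, D(t)\big).
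\]
This formula preserves both $v \cdot w$ and $\det M$. Since diagonal matrices commute, $\rho_0 := h_0$ and $\rho_1 := h_1$ are actions of $T$.

To identify the quotients, write $M = (m_{ij})$ and consider
\[
U \longrightarrow (\A^2 \setminus 0) \times (\A^d \setminus 0), \qquad (x,v,w,M) \longmapsto (x,z), \quad z = (v,m_{11},m_{21}).
\]
Under $\rho_1(s,t)$, the entries $m_{11}$ and $m_{21}$ are multiplied by $ts^{q+p}$ and $ts^{q-p}$. So this map intertwines $\rho_1$ with the action \eqref{eqn:action} for $\ba$, and $\rho_0$ with the action \eqref{eqn:action} for $(0,\ldots,0)$. The equation of $Q$ reads $z \cdot z' = 1$, where $z' = (w,m_{22},-m_{12})$. The slice $x_j = z_i = 1$ in $U$ is therefore $\A^d \times \A^{d-1}$, as one sees by solving for $z'_i$. For either action, the open set $x_jz_i \neq 0$ in $U$ is the product of $T$ with this slice. Thus $\rho_0$ and $\rho_1$ make $U$ a $T$-torsor over schemes $X_0$ and $X_1$ that are Zariski locally trivial $\A^{d-1}$-bundles
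\[
X_0 \longrightarrow \pone \times \PP^{d-1} \quad \text{and} \quad X_1 \longrightarrow \FF_{\ba}.
\]
Both projections are $\aone$-weak equivalences.

Because $d \geq 3$, we may take $u = ((1,0),e,e,0) \in U(k)$ with $e = (1,0,\ldots,0) \in \A^{d-2}$. The $\rho_0$-orbit of $u$ lies in the locus $M = 0$, where $h_{\lambda}$ does not depend on $\lambda$. Proposition \ref{prop:comparison} now applies.
\end{proof}

\subsubsection*{Distinguishing the homotopy types}
\begin{proof}[Proof of Theorem \ref{thmintro:main}]
We have $X = \FF_{(0,\ldots,0)}$ and $X' = \FF_{(0,\ldots,0,2)}$. Both are $\aone$-connected, and Theorem \ref{thm:scrolls} identifies their $\aone$-homotopy sheaves. By \eqref{eqn:chow}, on $X$ the $d$-th power
\[
(m\xi + n\tau)^d = d\,mn^{d-1}\,\xi\tau^{d-1}
\]
of every divisor class is divisible by $d$. On $X'$ we have $\tau^d = -2\,\xi\tau^{d-1}$, which is not divisible by $d$. The graded Chow rings thus differ over every extension of $k$, and we conclude by (c).
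\end{proof}

\section{Complements on the classification of scrolls}
\label{s:complements}
This section compares our result with the more detailed statements about threefolds in \cite[\S 5]{Asok}. Since scrolls are $\aone$-connected, the choice of a base $k$-point does not affect the isomorphism classes of their homotopy sheaves.

\subsubsection*{Scrolls over $\pone$}
\begin{cor}
\label{cor:threefolds}
For every $\ba \in \Z^3$ and every $i > 0$, we have $\bpi_i^{\aone}(\FF_{\ba}) \cong \bpi_i^{\aone}(\pone) \times \bpi_i^{\aone}(\PP^2)$.
\end{cor}

\begin{proof}
Two of the three entries have the same parity, so after reordering $a_2 + a_3$ is even. Twisting by $\O(-a_1)$ replaces $\ba$ by $(0,a_2 - a_1,a_3 - a_1)$. Apply Theorem \ref{thm:scrolls} and the fact that $L$ preserves products.
\end{proof}

\begin{prop}
\label{prop:classification}
For $\ba,\ba' \in \Z^d$, the scrolls $\FF_{\ba}$ and $\FF_{\ba'}$ are $\aone$-weakly equivalent if and only if $|\ba| \equiv \pm |\ba'| \pmod d$.
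\end{prop}

\begin{proof}
Cover $\pone$ by its two standard affine lines and contract them. This identifies $\FF_{\ba}$, up to $\aone$-weak equivalence, with the homotopy pushout of
\[
\PP^{d-1} \xleftarrow{\ \pr\ } \gm \times \PP^{d-1} \xrightarrow{\ \varphi_{\ba}\ } \PP^{d-1}, \qquad \varphi_{\ba}(s,[z]) = [s^{a_1}z_1 : \cdots : s^{a_d}z_d].
\]
Letting the matrix \eqref{eqn:whitehead} act on coordinates $i$ and $j$ gives an $\aone$-homotopy of $\varphi_{\ba}$ that changes $(a_i,a_j)$ into $(a_i + 1,a_j - 1)$. Hence the $\aone$-homotopy type depends only on $|\ba|$. Adding $1$ to every $a_i$ leaves $\varphi_{\ba}$ unchanged, and the automorphism $s \mapsto s^{-1}$ of $\gm$ identifies the diagrams for $\ba$ and $-\ba$. This proves sufficiency.

Conversely, consider a graded isomorphism $CH^*(\FF_{\ba}) \to CH^*(\FF_{\ba'})$. Since $d \geq 3$, the classes $\xi\tau$ and $\tau^2$ form a basis of $CH^2$, so the divisor classes with square zero are the multiples of $\xi$. The isomorphism must then be given by $\xi \mapsto \epsilon\xi$ and $\tau \mapsto \epsilon'\tau + m\xi$, with $\epsilon,\epsilon' = \pm 1$. Substituting in the second relation of \eqref{eqn:chow} yields $dm + \epsilon|\ba| - \epsilon'|\ba'| = 0$.
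\end{proof}

\begin{rem}
Corollary \ref{cor:threefolds} and Proposition \ref{prop:classification} recover \cite[Theorem 5.4]{Asok}, except that the criterion is stated there without the sign. The proof above shows that the sign is needed. The equivalences for $|\ba| \equiv |\ba'|$ are due to Asok and Morel \cite[Proposition 3.2.10]{AM}.
\end{rem}

\subsubsection*{Scrolls over $\PP^2$}
\begin{rem}
A second family of examples is proposed in \cite[Theorem 5.5]{Asok}, namely the threefolds $Y_b = \PP_{\PP^2}(\O \oplus \O(b))$ with $b$ of fixed parity. Our argument does not apply to rank $2$ bundles, because the locus $M = 0$ is then empty. In fact $\bpi_1^{\aone}(Y_0)$ and $\bpi_1^{\aone}(Y_2)$ are not isomorphic, so that statement cannot hold as written.

To see this, take $k$ of characteristic $0$, as in \cite{Asok}. Let $Y$ be smooth and $\aone$-connected, and put $\bpi = \bpi_1^{\aone}(Y)$. The Postnikov map $LY \to B\bpi$ has simply connected homotopy fiber. With coefficients in any abelian sheaf, it therefore induces a bijection on $H^1$ and an injection on $H^2$. The sheaves $\K^M_n$ have $\aone$-invariant cohomology and $H^n(Y,\K^M_n) = CH^n(Y)$ \cite{Rost}, and the cup product of divisor classes is their intersection product up to sign \cite{Grayson}. So $Y$ has a non-zero divisor class with square zero if and only if some non-zero class in $H^1(B\bpi,\K^M_1)$ has square zero in $H^2(B\bpi,\K^M_2)$. This condition depends only on $\bpi$. In $CH^*(Y_b) = \Z[\xi,\tau]/(\xi^3,\tau^2 + b\xi\tau)$ we have
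\[
(m\xi + n\tau)^2 = m^2\xi^2 + (2mn - bn^2)\xi\tau,
\]
so the condition holds for $b = 0$ and fails for $b \neq 0$.
\end{rem}

\end{document}
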